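\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathfrak D}
\newcommand{\one}{\mathbf 1}

\newtheorem*{mainthm}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of supersolutions via Kato's inequality]
{Zeros of positive supersolutions to Schr\"odinger equations via Kato's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider operators $-A+\nu$, where $A$ generates an irreducible symmetric
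Markov semigroup with a Green function and $\nu$ is a positive smooth measure.
Klimsiak proved that a non-trivial positive supersolution is finely-continuous
and strictly positive outside an explicit set $N_\nu$. We give a short analytic
proof, for the same operators and the same measures. It rests on one truncation
of the supersolution by a difference of two excessive functions. It needs no
additive functionals, no stochastic calculus and no perturbed semigroup.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a locally compact separable metric space carrying a Radon measure $m$
of full support, and let $A$ generate a symmetric Markov semigroup $(T_t)$ on
$L^2(E;m)$. We keep the standing assumptions of \cite{K}. The Dirichlet form of
$A$ is regular and transient, $A$ has a Green function $G$, and $(T_t)$ is
irreducible, as it is when $G>0$. The operator may be local or non-local.

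{\bf Formulation of the problem.}
H.~Brezis asked where a function $u\ge0$ with $-Au+Vu\ge0$ can vanish when the
potential $V\ge0$ is singular (see \cite{Ancona,BB}). We allow any positive
smooth measure $\nu$ in place of $V\cdot m$, and we read the inequality as
\begin{equation}\label{weak}
-\int_E u\,A\eta\,dm+\int_E u\,\tilde\eta\,d\nu\ge0,\qquad \eta\in\mathcal U_b .
\end{equation}
Here $\mathcal U_b$ consists of the positive $\eta\in\DD(A)$ for which $\eta$
and $A\eta$ are bounded, and $\tilde\eta$ is a quasi-continuous version of
$\eta$.

The first answers bounded the size of the zero set of a non-trivial $u$. For
uniformly elliptic operators and integrable $V$, Ancona \cite{Ancona} showed
that it has Newtonian capacity zero, and Brezis and Ponce \cite{BP1} gave
another proof. For the Laplacian and $V\in L^p$, $p>1$, Orsina and Ponce
\cite{OP1} showed that it has $W^{2,p}$ capacity zero. In \cite{OP2} they
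described the zero sets of solutions to the Dirichlet problem for $-\Delta+V$
with arbitrary Borel $V\ge0$. Klimsiak \cite{K} located the zeros for general
$A$ and smooth $\nu$. They lie in $N_\nu:=E\setminus E_\nu$, where
\[
E_\nu:=\Big\{x\in E:\ \int_U G(x,y)\,\nu(dy)<\infty
\text{ for some finely-open } U\ni x\Big\}.
\]

{\bf Main result of the paper.}
Our purpose is to give a simpler proof of this theorem.

\begin{mainthm}[Klimsiak]
Let $\nu$ be a positive smooth measure, and let $u\in L^1(E;m)\cap L^1(E;\nu)$
be positive and satisfy \eqref{weak}. Unless $\nu\ll m$, assume also that $u$ is
quasi-continuous. Then $u$ has an $m$-version $\check u:E\to[0,\infty]$ that is
finely-continuous on $E_\nu$. If $\check u$ vanishes at one point of $E_\nu$,
then it vanishes everywhere on $E$.
\end{mainthm}

For $\nu=V\cdot m$ this is \cite[Theorem 1]{K}, and for measures it is
\cite[Theorem 5.2]{K}. The latter also allows smaller sets of test functions,
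which we discuss in Section~\ref{sec6}.

In \cite{K} the theorem is deduced from a Feynman--Kac representation of
$\check u\wedge k$ that holds at every point. That route uses the additive
functional of $\nu$ with its exact exceptional set, constructed in \cite{K22}.
It also uses the semimartingale decomposition of $u$ along the process, the
Tanaka--Meyer formula, dual predictable projections and the Revuz
correspondence. Two further steps then remove the exceptional starting points.
None of this is needed here.

{\bf Method of proof.}
Let $R$ be the Green operator, and suppose for a moment that $R\nu(x)<\infty$.
By Kato's inequality,
\[
(\lambda u)\wedge1+R\big(\lambda u\one_{\{\lambda u\le1\}}\cdot\nu\big)
\]
has an excessive version for each $\lambda>0$. The density
$\lambda u\one_{\{\lambda u\le1\}}$ is at most $1$, so the potential is finite
at $x$. Taking $\lambda$ small, we get fine continuity at $x$. As
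$\lambda\to\infty$ the density tends to $0$, and we find that $\check u(x)=0$
forces $u=0$ a.e.

In general we truncate by $h-s$ instead of $1$, where $s\le h$ are bounded
excessive functions. The same argument then gives Proposition~\ref{key}, and
Theorem~1 follows from two choices of the pair $(h,s)$. The whole proof is in
Sections~\ref{sec3}--\ref{sec5}. It quotes only the textbook facts listed in
Section~\ref{sec2}, all of which concern the unperturbed operator $A$.

{\bf Final comments.}
Several ingredients are known. Testing \eqref{weak} with resolvents
(Lemma~\ref{res}) is also the first step in \cite{K}. Lemma~\ref{kato} is a form
of Kato's inequality \cite{Kato}. Versions for measures are due to Brezis and
Ponce \cite{BP2} for the Laplacian and to Klimsiak \cite[Section 6]{K16} for
Dirichlet operators; see also \cite[Corollary 4.5]{K}. We prove it directly from
the positivity of the resolvent, in the spirit of Simon \cite{Simon}. Applying a
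concave function to $\lambda u$ and letting $\lambda\to\infty$ is the idea
behind \cite{BP1}, where the function is a logarithm. Differences of excessive
functions are a classical tool of balayage theory \cite{BH}. Our contribution is
the observation that truncating by such differences yields the full pointwise
theorem. We do not obtain the Feynman--Kac representation, which is a separate
result of \cite{K}.

\section{Notation and standard facts}\label{sec2}

``Positive'' means $\ge0$, and ``a.e.'' refers to $m$ unless another measure is
named. We write $\BB^+(E)$ for the Borel functions $E\to[0,\infty]$,
$\langle f,v\rangle$ for $\int_E fv\,dm$, and $f\cdot\mu$ for the measure with
density $f$ with respect to $\mu$.

\subsection{Resolvent and excessive functions}
The Green functions $G_\alpha$, $\alpha\ge0$, with $G_0=G$, are symmetric. For a
positive measure $\mu$ put $R_\alpha\mu(x)=\int_E G_\alpha(x,y)\,\mu(dy)$, and
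let $R_\alpha f=R_\alpha(f\cdot m)$ and $R=R_0$. Then $\alpha R_\alpha1\le1$,
the operators $R_\alpha$ commute, and
\[
R_\beta\mu=R_\alpha\mu+(\alpha-\beta)R_\alpha R_\beta\mu,\qquad 0\le\beta<\alpha .
\]
For $\alpha>0$ and positive $f\in L^2(E;m)$, the function $R_\alpha f$ is a
quasi-continuous version of $(\alpha-A)^{-1}f$ (see \cite[Section 4.2]{FOT}).
By transience we may fix an integrable Borel function $g$ with
\[
0<g\le1,\qquad 0<Rg\le1\quad\text{on }E
\]
(see \cite[Corollary 1.3.6]{Oshima}). Since $\langle R\mu,g\rangle\le\mu(E)$,
the potential of a finite measure is finite a.e.

Irreducibility means that multiplication by $\one_Z$ commutes with the
semigroup, or equivalently with the resolvent, only if $Z$ or its complement is
$m$-null. By symmetry, it reads
\begin{equation}\label{irr}
m(Z)>0,\quad R_\alpha\one_{E\setminus Z}=0\text{ a.e.\ on $Z$ for all }\alpha>0
\quad\Longrightarrow\quad m(E\setminus Z)=0 .
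\end{equation}

A function $w\in\BB^+(E)$ is \emph{excessive} if $\alpha R_\alpha w\uparrow w$
everywhere as $\alpha\uparrow\infty$. The \emph{fine topology} is generated by
the excessive functions, and it contains the metric topology. We use the
following facts (see \cite[Chapter II]{BG}, and \cite[Proposition 2.4]{BCR}
for (F2)).

\begin{enumerate}
\item[(F1)] The excessive functions form a convex cone that is stable under
$\wedge$. It contains the positive constants and the potentials $R\mu$.
\item[(F2)] If $w\in\BB^+(E)$ and $\alpha R_\alpha w\le w$ a.e.\ for all
$\alpha>0$, then $w$ has an excessive $m$-version.
\item[(F3)] Let $f$ be bounded and Borel. If $f$ is finely-continuous at $x$,
then $\alpha R_\alpha f(x)\to f(x)$ as $\alpha\to\infty$. If $f$ is finely upper
semicontinuous at $x$, then
$\limsup_{\alpha\to\infty}\alpha R_\alpha f(x)\le f(x)$.
\item[(F4)] No non-empty finely-open set is $m$-null. So an inequality between
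finely-continuous functions that holds a.e.\ on a finely-open set holds
everywhere on it.
\end{enumerate}

\subsection{Dirichlet form and smooth measures}
Let $(\EE,\DD(\EE))$ be the form of $A$, and put $\|v\|=\EE(v,v)^{1/2}$. The
capacity of an open set $O$ is the infimum of $\|e\|^2$ over $e\in\DD(\EE)$ with
$e\ge\one_O$ a.e. Other sets get the outer capacity, and sets of capacity zero
are $m$-null. A function is \emph{quasi-continuous} if its restriction to
$E\setminus O$ is continuous for open sets $O$ of arbitrarily small capacity. As
in \cite{K}, a positive measure $\nu$ is \emph{smooth} if it vanishes on sets of
capacity zero and $\int_E\varphi\,d\nu<\infty$ for some quasi-continuous
$\varphi>0$. The remaining facts are from
\cite[Theorem 4.2.2 and Section 1.5]{FOT}.

\begin{enumerate}
\item[(F5)] A quasi-continuous function is finely-continuous at every point
outside a set of capacity zero.
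\item[(F6)] The extended Dirichlet space $\DD_e$ is a Hilbert space under $\EE$.
It embeds continuously in $L^1(E;g\cdot m)$, and $\DD(\EE)\cap C_c(E)$ is dense
in it. If $v\in\DD_e$, then $|v|\in\DD_e$ and $\||v|\|\le\|v\|$. If $f\ge0$ is
integrable and $Rf$ is bounded, then $Rf\in\DD_e$ and
$\EE(v,Rf)=\langle v,f\rangle$ for all $v\in\DD_e$.
\end{enumerate}

\section{Kato's inequality for supersolutions}\label{sec3}

In Sections~\ref{sec3}--\ref{sec5}, $u$ and $\nu$ are as in Theorem~1. We first
restate \eqref{weak} in terms of the resolvent. For $v\in\BB^+(E)$ and a finite
positive measure $\mu$, we write $Av\le\mu$ as shorthand for
\[
\alpha R_\alpha v\le v+R_\alpha\mu\quad\text{a.e., for every }\alpha>0 .
\]
Adding $\alpha R_\alpha R\mu$ to both sides gives
$\alpha R_\alpha(v+R\mu)\le v+R\mu$ a.e. So, by (F2),
\begin{equation}\label{exc}
Av\le\mu\quad\Longrightarrow\quad v+R\mu\text{ has an excessive $m$-version.}
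\end{equation}

\begin{lemma}\label{res}
After a change on an $(m+\nu)$-null set, $u$ is Borel, satisfies
$Au\le u\cdot\nu$, and is finely-continuous at $(m+\nu)$-a.e.\ point.
\end{lemma}

\begin{proof}
We may take $u$ Borel. Put $\mu=u\cdot\nu$. For Borel $0\le f\le g$, the
function $\eta=R_\alpha f$ is quasi-continuous and belongs to $\mathcal U_b$,
with $-A\eta=f-\alpha R_\alpha f$. By \eqref{weak} and symmetry,
\begin{equation}\label{tested}
\langle u-\alpha R_\alpha u+R_\alpha\mu,\,f\rangle\ge0 .
\end{equation}
The first factor is integrable and $f$ is arbitrary, so $Au\le\mu$.

If $u$ is quasi-continuous, the last assertion follows from (F5). If $\nu\ll m$,
let $w$ be an excessive version of $u+R\mu$. Replace $u$ by $(w-R\mu)^+$ on the
finely-open set $\{R\mu<\infty\}$, whose complement is $m$-null.
\end{proof}

From now on $u$ denotes the function given by Lemma~\ref{res}.

\begin{lemma}\label{kato}
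Suppose that $Av\le\mu$ and that $v$ is finely-continuous at $(m+\mu)$-a.e.\
point. Then for every bounded excessive function $h$,
\[
A(v\wedge h)\le\one_{\{v\le h\}}\cdot\mu .
\]
\end{lemma}

\begin{proof}
Put $z=v\wedge h$ and $B=\{v\le h\}$. Almost everywhere on $B$ we have
$\alpha R_\alpha z\le\alpha R_\alpha v\le z+R_\alpha\mu$. Outside $B$ we have
$\alpha R_\alpha z\le\alpha R_\alpha h\le z$. Thus
\begin{equation}\label{pre}
\alpha R_\alpha z-z\le\one_B\,R_\alpha\mu\quad\text{a.e.}
\end{equation}
It remains to move $\one_B$ inside the resolvent. Fix $\beta>0$ and a Borel
function $0\le f\le g$. The function $\phi=R_\beta f=Rf-\beta RR_\beta f$ is
positive, bounded, integrable and finely-continuous. By the resolvent identity,
$\alpha R_\alpha\phi-\phi=R_\alpha(\beta\phi-f)$. Integrating \eqref{pre}
against $\alpha\phi$ and using symmetry, we therefore get
\[
\langle\alpha R_\alpha z,\,\beta\phi-f\rangle
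\le\int_E\alpha R_\alpha(\one_B\phi)\,d\mu .
\]
At each point where $v$ is finely-continuous, $z$ is finely-continuous and
$\one_B\phi$ is finely upper semicontinuous. Let $\alpha\to\infty$ and apply
(F3), with dominated convergence on the left and the reverse Fatou lemma for the
finite measure $\mu$ on the right. This gives
$\langle z,\beta\phi-f\rangle\le\int_B\phi\,d\mu$, that is,
\[
\langle\beta R_\beta z-z,\,f\rangle\le\langle R_\beta(\one_B\cdot\mu),\,f\rangle .
\]
Since $f$ and $\beta$ were arbitrary, the lemma follows.
\end{proof}

\section{Cut-off functions}\label{sec4}

For bounded excessive functions $s\le h$, define the finely-open Borel set
\[
W(h,s):=\{s<h\}\cap\big\{R\big((h-s)\cdot\nu\big)<\infty\big\}.
\]
We need two kinds of such pairs. The first comes from the definition of the fine
topology, and the second from the definition of a smooth measure.

\begin{lemma}\label{local}
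Every $x\in E_\nu$ belongs to some $W(h,s)$.
\end{lemma}

\begin{proof}
Consider the sets $\{s<h\}$ with $s,h$ bounded and excessive. For excessive $w$
and $c\ge0$, they include $\{w<c\}=\{w\wedge c<c\}$ and
$\{w>c\}=\{c<w\wedge(c+1)\}$. They are stable under intersection, because
\[
\{s_1<h_1\}\cap\{s_2<h_2\}=\{s_1+s_2<(h_1+s_2)\wedge(h_2+s_1)\}.
\]
Hence they form a base of the fine topology. With $U$ as in the definition of
$E_\nu$, choose $s,h$ such that $x\in\{s<h\}\subset U$, and replace $s$ by
$s\wedge h$. Then $h-s\le(\sup h)\one_U$, so $x\in W(h,s)$.
\end{proof}

\begin{lemma}\label{global}
Let $h=Rg$. There are excessive functions $s_n\le h$ such that, for a.e.\ $y$,
we have $s_n(y)\to0$ and $y\in W(h,s_n)$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\varphi>0$ be quasi-continuous and $\nu$-integrable, and fix $n$. Choose an
open set $O$ and $e\in\DD(\EE)$ such that $\varphi|_{E\setminus O}$ is
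continuous, $e\ge\one_O$ a.e.\ and $\|e\|\le2^{-n}$. Choose
$\psi\in\DD(\EE)\cap C_c(E)$ with $\|h-\psi\|\le2^{-n}$. On the compact set
$K=\operatorname{supp}\psi\setminus O$ the function $\varphi$ is bounded away
from zero, so $\nu(K)<\infty$. Since $h\le1$, the function $p=e+|h-\psi|$
satisfies $p\ge h$ a.e.\ outside $K$.

Let $s$ be the element of least norm in the closed convex set
$\{v\in\DD_e:v\ge p\text{ a.e.}\}$. Then $\|s\|\le\|p\|\le2^{1-n}$, and
$\EE(s,v)\ge0$ for all positive $v\in\DD_e$. In particular, for Borel
$0\le f\le g$,
\[
0\le\EE(s,R_\alpha f)=\EE(s,Rf-\alpha RR_\alpha f)
=\langle s-\alpha R_\alpha s,\,f\rangle .
\]
By (F2) we may take $s$ excessive, and by (F4) we then have $s\ge h$ everywhere
outside $K$.

Put $s_n=s\wedge h$. The measure $(h-s_n)\cdot\nu\le\one_K\cdot\nu$ is finite,
so its potential is finite a.e. Moreover,
$\langle s_n,g\rangle\le\EE(s,h)\le2^{1-n}\|h\|$. These bounds are summable, so
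$s_n\to0$ a.e. Since $h>0$, the lemma follows.
\end{proof}

\section{Fine continuity and location of zeros}\label{sec5}

Define the Borel function
\begin{equation}\label{version}
\check u(x):=\sup_{k\in\mathbb N}\ \limsup_{n\to\infty}\ nR_n(u\wedge k)(x),
\qquad x\in E .
\end{equation}
It depends only on the $m$-class of $u$. By (F3), it agrees with any Borel
$m$-version of $u$ at each point where that version is finely-continuous. In
particular $\check u=u$ a.e., by Lemma~\ref{res}.

\begin{proposition}\label{key}
Let $s\le h$ be bounded excessive functions, and let $W=W(h,s)$. Then $\check u$
is finely-continuous on $W$. If $x\in W$ and $\check u(x)=0$, then
\begin{equation}\label{est}
\alpha R_\alpha\big(h\one_{\{u>0\}}\big)(x)\le s(x),\qquad\alpha>0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\chi=h-s$. For $\lambda>0$ let
$\mu_\lambda=\lambda u\one_{\{\lambda u\le\chi\}}\cdot\nu$. Since
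$\mu_\lambda\le\chi\cdot\nu$, the potential $R\mu_\lambda$ is finite on $W$. We
have
\[
A(\lambda u+s)\le\lambda u\cdot\nu,\qquad
(\lambda u+s)\wedge h=s+(\lambda u)\wedge\chi .
\]
By Lemma~\ref{kato} and \eqref{exc}, there is an excessive function $w_\lambda$
such that
\begin{equation}\label{main}
w_\lambda=s+(\lambda u)\wedge\chi+R\mu_\lambda\quad\text{a.e.}
\end{equation}

{\bf Step 1.} \emph{Small $\lambda$.} For $k\in\mathbb N$, the function
$f_k=k(w_{1/k}-s-R\mu_{1/k})/\chi$ is finely-continuous on $W$ and equals
$(u/\chi)\wedge k$ a.e.\ there. By (F4), $0\le f_k=f_l\wedge k$ on $W$ for
$l\ge k$. Hence $f=\lim_k f_k$ satisfies $f\wedge k=f_k$ for all $k$, and so
$f:W\to[0,\infty]$ is finely-continuous. Thus $\chi f$ is a finely-continuous
version of $u$ on $W$, and it must equal $\check u$ there.

{\bf Step 2.} \emph{Large $\lambda$.} By Step~1 and (F4), equality \eqref{main}
holds everywhere on $W$ once $u$ is replaced by $\check u$. Also,
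$w_\lambda\ge(\lambda u)\wedge h$ a.e.\ on $E$. So if $x\in W$ and
$\check u(x)=0$, then
\[
\alpha R_\alpha\big((\lambda u)\wedge h\big)(x)\le\alpha R_\alpha w_\lambda(x)
\le w_\lambda(x)=s(x)+R\mu_\lambda(x).
\]
Let $\lambda\to\infty$. The left-hand side increases to that of \eqref{est}. The
densities $\lambda u\one_{\{\lambda u\le\chi\}}$ tend to $0$ at every point and
are bounded by $\chi$. Since $R(\chi\cdot\nu)(x)<\infty$, dominated convergence
gives $R\mu_\lambda(x)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma~\ref{local} and Proposition~\ref{key}, $\check u$ is finely-continuous
at every point of $E_\nu$. Suppose that $\check u(x)=0$ for some $x\in E_\nu$,
and put $Z=\{u=0\}$.

First take $h,s$ from Lemma~\ref{local}. If $m(Z)=0$, then \eqref{est} reads
$\alpha R_\alpha h(x)\le s(x)$. Letting $\alpha\to\infty$ gives $h(x)\le s(x)$,
contrary to $x\in W(h,s)$. Hence $m(Z)>0$.

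Now take $h,s_n$ from Lemma~\ref{global}. For a.e.\ $y\in Z$ we have
$\check u(y)=0$, so \eqref{est} gives
\[
\alpha R_\alpha(h\one_{E\setminus Z})(y)\le\lim_{n\to\infty}s_n(y)=0,
\qquad\alpha>0 .
\]
Since $h>0$, \eqref{irr} shows that $u=0$ a.e. By \eqref{version},
$\check u\equiv0$ on $E$.
\end{proof}

\section{Test functions and the finely-continuous version}\label{sec6}

The proof of Theorem~1 is complete. This section compares two details of its
formulation with \cite{K}.

\subsection{Smaller sets of test functions}
In \cite[Definition 4.2 and Theorem 5.2]{K}, inequality \eqref{weak} is imposed
on a set $\mathcal C$ from which, by assumption, it extends to a set
$\mathcal C_1\subset\mathcal U_b$. The set $\mathcal C_1$ is invariant under the
resolvent and dense in the positive cone $L^{2,+}(E;m)$. Density is used there
to infer the sign of an integrable function, that is, in the form
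\begin{equation}\label{det}
F\in L^1(E;m),\quad\langle F,\eta\rangle\ge0\text{ for all }\eta\in\mathcal C_1
\quad\Longrightarrow\quad F\ge0\text{ a.e.}
\end{equation}
Our proof needs the same property and nothing more.

\begin{theorem}\label{classes}
Let $\mathcal C_1\subset\mathcal U_b$ satisfy \eqref{det} and
$R_\alpha\mathcal C_1\subset\mathcal C_1$ for all $\alpha>0$. Then Theorem~1
remains true if \eqref{weak} is assumed only for $\eta\in\mathcal C_1$. If $T_t$
maps $L^1(E;m)$ into $L^2(E;m)$ for all $t>0$, then \eqref{det} may be replaced
by density of $\mathcal C_1$ in $L^{2,+}(E;m)$.
\end{theorem}

\begin{proof}
We used \eqref{weak} only to obtain $Au\le u\cdot\nu$. Now \eqref{tested} holds
for $f\in\mathcal C_1$, and \eqref{det} gives the same conclusion.

For the second claim, let $F$ be as in \eqref{det}. By invariance,
$\langle(\frac nt R_{n/t})^nF,\eta\rangle\ge0$ for $\eta\in\mathcal C_1$.
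Letting $n\to\infty$ gives $\langle T_tF,\eta\rangle\ge0$. Since
$T_tF\in L^2(E;m)$, density yields $T_tF\ge0$. Finally let $t\to0$.
\end{proof}

In general, density in the $L^2$ norm cannot replace \eqref{det}. The next
example shows that the conclusion itself may then fail, so the density
assumption of \cite{K} has to be understood in the form in which it is used.

\begin{example}
Let $E=\{1,2,\dots\}$, $m(\{j\})=2^{-j}$, $Af=\langle f,1\rangle-2f$ and
$\nu=0$. Then
\[
R_\alpha f=\frac{f}{\alpha+2}+\frac{\langle f,1\rangle}{(\alpha+1)(\alpha+2)},
\]
the standing assumptions hold, and $E_\nu=E$. Take $u\ge0$ with $u(1)=0$,
$\langle u,1\rangle=1$ and $u\notin L^2(E;m)$. The inequality in \eqref{weak}
holds on
\[
\mathcal C_1=\{\eta\ge0\text{ bounded}:\langle2u-1,\eta\rangle\ge0\}.
\]
This convex cone contains $1$, so it is invariant under $R_\alpha$. Since
$u\notin L^2(E;m)$, there are bounded $\eta_n\ge0$ with $\eta_n\to0$ in
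$L^2(E;m)$ and $\langle u,\eta_n\rangle\to\infty$. For any bounded $\eta\ge0$ we
have $\eta+\eta_n\in\mathcal C_1$ for large $n$. Thus $\mathcal C_1$ is dense in
$L^{2,+}(E;m)$, yet $u(1)=0$ and $u\not\equiv0$.
\end{example}

\subsection{The formula for the finely-continuous version}
For bounded $u$, Theorem~1 and (F3) give
$\check u=\lim_{\alpha\to\infty}\alpha R_\alpha u$ on $E_\nu$, as stated after
\cite[Theorem 1]{K}.

\begin{remark}
For unbounded $u$ the truncation in \eqref{version} is necessary. Let $A$ be the
Dirichlet Laplacian on the unit ball $E$ of $\mathbb R^3$, and fix a non-zero
positive $\psi\in C_c^\infty(E)$. Put
\[
y_j=(2^{-j},0,0),\quad r_j=2^{-j}j^{-2},\quad
u=1+\sum_{j\ge2}j^7\psi\Big(\frac{\cdot-y_j}{r_j}\Big),\quad
V=\frac{|\Delta u|}{u}.
\]
The balls $B(y_j,r_j)$ are disjoint and $\sum_j j^7r_j<\infty$. So $u$, $V$ and
$Vu$ are integrable, and \eqref{weak} holds with $\nu=V\cdot m$. The excessive
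function $\sum_{j\ge2}r_j/|\cdot-y_j|$ is at least $1$ on these balls and less
than $1$ at the origin. Hence $u=1$ and $V=0$ a.e.\ on a fine neighbourhood of
$0$, so that $0\in E_\nu$ and $\check u(0)=1$. But for $\alpha=4^j$ and large
$j$ we have $G_\alpha(0,\cdot)\ge c\,2^j$ on $B(y_j,r_j)$. Therefore
$\alpha R_\alpha u(0)\ge c'\,8^jj^7r_j^3=c'j\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ancona}
Ancona, A.: Une propri\'et\'e d'invariance des ensembles absorbants par
perturbation d'un op\'erateur elliptique.
{\em Comm. Partial Differential Equations} {\bf 4} (1979) 321--337.

\bibitem{BB}
B\'enilan, P., Brezis, H.: Nonlinear problems related to the Thomas--Fermi
equation. {\em J. Evol. Equ.} {\bf 3} (2004) 673--770.

\bibitem{BCR}
Beznea, L., C\^impean, I., R\"ockner, M.: Irreducible recurrence, ergodicity,
and extremality of invariant measures for resolvents.
{\em Stochastic Process. Appl.} {\bf 128} (2018) 1405--1437.

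\bibitem{BH}
Bliedtner, J., Hansen, W.: {\em Potential Theory. An Analytic and Probabilistic
Approach to Balayage.} Springer, Berlin, 1986.

\bibitem{BG}
Blumenthal, R.M., Getoor, R.K.: {\em Markov Processes and Potential Theory.}
Academic Press, New York, 1968.

\bibitem{BP1}
Brezis, H., Ponce, A.C.: Remarks on the strong maximum principle.
{\em Differential Integral Equations} {\bf 16} (2003) 1--12.

\bibitem{BP2}
Brezis, H., Ponce, A.C.: Kato's inequality when $\Delta u$ is a measure.
{\em C. R. Acad. Sci. Paris, Ser. I} {\bf 338} (2004) 599--604.

\bibitem{FOT}
Fukushima, M., Oshima, Y., Takeda, M.: {\em Dirichlet Forms and Symmetric Markov
Processes.} Second edition. De Gruyter, Berlin, 2011.

\bibitem{Kato}
Kato, T.: Schr\"odinger operators with singular potentials.
{\em Israel J. Math.} {\bf 13} (1972) 135--148.

\bibitem{K16}
Klimsiak, T.: Reduced measures for semilinear elliptic equations involving
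Dirichlet operators. arXiv:1612.07280.

\bibitem{K}
Klimsiak, T.: Location of zeros of non-trivial positive supersolutions to
Schr\"odinger equations. arXiv:1912.07307.

\bibitem{K22}
Klimsiak, T.: Schr\"odinger equations with smooth measure potential and general
measure data. {\em Nonlinear Anal.} {\bf 218} (2022) Paper No. 112774.

\bibitem{OP1}
Orsina, L., Ponce, A.C.: Strong maximum principle for Schr\"odinger operators
with singular potential.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 33} (2016) 477--493.

\bibitem{OP2}
Orsina, L., Ponce, A.C.: On the nonexistence of Green's function and failure of
the strong maximum principle. {\em J. Math. Pures Appl.} {\bf 134} (2020)
72--121.

\bibitem{Oshima}
Oshima, Y.: {\em Semi-Dirichlet Forms and Markov Processes.} De Gruyter, Berlin,
2013.

\bibitem{Simon}
Simon, B.: An abstract Kato's inequality for generators of positivity preserving
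semigroups. {\em Indiana Univ. Math. J.} {\bf 26} (1977) 1067--1073.

\end{thebibliography}
\end{document}
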